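\documentclass[12pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Scal}{Scal}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}

\title[A short proof of generic equivariant simplicity]{A short proof of
generic equivariant simplicity for Laplace-type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Morozov and Shelukhin proved that the Laplace eigenspaces of a generic metric
invariant under a finite group are irreducible real representations. We give a
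short proof of this theorem and of its analogues for Schr\"odinger operators and
conformal Laplacians. If a reducible eigenspace could not be split, second-order
perturbation theory would yield a nonzero eigenfunction whose product with the
Green function is smooth at the pole, and the leading Taylor terms forbid this.
The proof uses no transversality theory and works within each invariant
conformal class.
\end{abstract}

\maketitle

\section{Introduction}

By theorems of Uhlenbeck~\cite{Uhl76} and Albert~\cite{Alb75}, multiple
eigenvalues disappear under a generic change of the metric or of the potential.
When a symmetry group \(G\) has to be preserved, the eigenspaces are
representations of \(G\), and the most one can ask is that they be irreducible.
In the language of physics, there should be no accidental degeneracy. Guillemin
(see~\cite{Sch16}) and Yau~\cite[Problem~42]{Yau93} asked whether this holds for
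generic invariant metrics.

For groups of positive dimension there are both positive
results~\cite{Sch16,CJLS22} and counterexamples~\cite{PR17}. For finite groups,
Zelditch~\cite{Zel90} treated free actions in which no irreducible
representation has dimension larger than that of the manifold. Morozov and
Shelukhin~\cite{MS26} recently settled the finite case with the following two
theorems. Throughout, \(M\) is a closed connected smooth manifold of dimension
\(n\ge1\), and \(G\) is a finite group acting smoothly on \(M\).

\begin{theorem}\label{th:lap}
If \(n\ge2\), then the metrics \(g\) for which all eigenspaces of \(\Delta_g\)
are irreducible real representations of \(G\) are residual among smooth
invariant metrics.
\end{theorem}

\begin{theorem}\label{th:pot}
Fix an invariant metric \(g\). The potentials \(f\) for which all eigenspaces of
\(\Delta_g+f\) are irreducible real representations of \(G\) are residual among
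smooth invariant functions.
\end{theorem}

The proofs in~\cite{MS26} develop the equivariant transversality methods of
Wendl~\cite{Wen23} and Doan--Walpuski~\cite{DW23}. They involve a stratification
of the space of Fredholm operators, the Sard--Smale theorem on Floer spaces, and
asymptotic rank estimates on jets, obtained from a localized Weyl algebra. For
\(n\ge3\), Theorem~\ref{th:lap} requires a further rank estimate for traceless
variations of the metric. The proof below needs none of these tools. It also
shows that Theorem~\ref{th:lap} holds in every invariant conformal class,
which~\cite{MS26} obtains for surfaces.

\medskip

\noindent\emph{Sources of the method.} Splitting eigenvalues by conformal
variations goes back to Bleecker--Wilson~\cite{BW80} and
Bando--Urakawa~\cite{BU83}, and the operator that we invert in
Section~\ref{sec:lb} is the one in their first variation formula.
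Lyapunov--Schmidt reduction and second variations are standard; for their use on
symmetric domains see Marrocos--Pereira~\cite{MP13}.

The closest arguments were given without symmetry. Greilhuber and
Kepplinger~\cite{GK23} show that quadratic relations within an eigenspace occur
only in infinite codimension. Their proof also turns on unique continuation and
on the smoothness of an integral kernel, and we claim no priority for
Lemma~\ref{lem:pole}, although we prove it in full. F\"urst, Hekkelman and
Leimbach~\cite{FHL26} exclude persistent relations among products of
eigenfunctions by differentiating them and studying the resulting
pseudodifferential operator.

We also owe a good deal to~\cite{MS26}. The operator
\(h\mapsto\sum b_iu_iR(hu_i)\) behind Proposition~\ref{pr:second} is a global
version of the Wendl map used there. Unique continuation and harmonic
polynomials play corresponding roles in both proofs. The saving comes from
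needing only that this one global operator is nonzero on invariant functions,
rather than a bound on the growth of its rank on jets.

\subsection{Precise statement of the result}

Functions and operators are real, and \(\Delta_g=-\operatorname{div}_g\nabla_g\).
Dividing \(G\) by the kernel of the action does not affect irreducibility, so we
assume that the action is effective. Let \(C_G^\infty(M)\) and \(\mathcal G^G\)
be the spaces of invariant functions and metrics, with the \(C^\infty\)
topology. Let \(\mathcal C^G\) consist of the invariant metrics conformal to a
given invariant metric. We consider three families
\((\mathbf A_p)_{p\in\mathcal P}\).

\begin{enumerate}[label=(\alph*)]
\item \textbf{Schr\"odinger operators.} The set \(\mathcal P\) is open in
\(C_G^\infty(M)\), and \(\mathbf A_f=\mathbf A+f\). Here \(\mathbf A\) is an
equivariant scalar elliptic differential operator of order two, formally
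self-adjoint for the volume of an invariant metric. Changing the overall sign if
necessary, we take \(\mathbf A\) to be bounded below.
\item \textbf{Conformal Laplacians.} Here \(n\ge2\), the set \(\mathcal P\) is
open in \(\mathcal G^G\) or in \(\mathcal C^G\), and
\(\mathbf A_g=\Delta_g+\frac{n-2}{4(n-1)}\Scal_g\).
\item \textbf{Laplace--Beltrami operators.} Here \(n\) and \(\mathcal P\) are as
in~(b), and \(\mathbf A_g=\Delta_g\).
\end{enumerate}

Let \(\lambda_1(p)\le\lambda_2(p)\le\dots\) be the eigenvalues of
\(\mathbf A_p\), repeated with ordinary multiplicity, and put
\(m_k(p):=\dim\ker(\mathbf A_p-\lambda_k(p))\).

\begin{definition}
A parameter \(p\in\mathcal P\) is \textbf{steady} if each \(m_k\) is constant on
a neighbourhood of \(p\), which may depend on \(k\).
\end{definition}

Theorems~\ref{th:lap} and~\ref{th:pot} are contained in the following statement.

\begin{theorem}\label{th:main}
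In each of the families {\rm(a)--(c)}, the steady parameters form a countable
intersection of open dense subsets of \(\mathcal P\). If \(p\) is steady, then
every eigenspace of \(\mathbf A_p\) is an irreducible real representation of
\(G\), except possibly the kernel in case~{\rm(b)}.
\end{theorem}

The same exception is made in~\cite{MS26}. That paper also gives a noncompact
illustration, a Coulomb gas, which we do not discuss.

\subsection{Outline and organization}

Section~\ref{sec:prelim} shows that steady parameters are generic and recalls
three classical facts. In Section~\ref{sec:schrod} we attach to a reducible
eigenspace a traceless equivariant operator \(B\ne0\). If invariant potentials
do not split the eigenspace, the second variation gives
\[
\sum_{\gamma\in G}B(\gamma x,y)R(\gamma x,y)=0,
\]
where \(R\) is the Green function. For typical \(y\), only the term \(\gamma=1\)
can be singular at \(x=y\), so that term is smooth as well. This forces \(B=0\),
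by a lemma whose proof is postponed to Section~\ref{sec:pole}.
Section~\ref{sec:metric} rewrites conformal changes of the metric as changes of
the potential.

\section{Analytic preliminaries}\label{sec:prelim}

\subsection{Eigenvalues and their multiplicities}

We may assume that all our operators have the form \(\Delta_g+q\), with \(g\)
and \(q\) invariant. Only case~(a) needs comment. There the principal symbol of
\(\mathbf A\) defines an invariant metric \(g\). If \(\mathbf A\) is symmetric
for the measure \(\rho\,dv_g\), then
\(\rho^{1/2}\mathbf A\rho^{-1/2}-\Delta_g\) is real, symmetric for \(dv_g\), and
of order at most one. It is therefore multiplication by a function. This
conjugation commutes with \(G\) and with adding a potential.

The eigenvalues of \(\Delta_g+q\) are the min-max values of
\[
\mathcal Q(u)=\int_M(|du|_g^2+qu^2)\,dv_g\Big/\int_Mu^2\,dv_g.
\]
A change of \((g,q)\) of small \(C^0\) size \(\varepsilon\) changes
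\(\mathcal Q(u)\) by at most \(C\varepsilon(1+|\mathcal Q(u)|)\). Hence it
changes \(\lambda_k\) by at most \(C\varepsilon(1+|\lambda_k|)\). Thus
\(\lambda_k\) is continuous on \(\mathcal P\), and along any smooth path \(p_t\),
\begin{equation}\label{eq:lip}
\lambda_k(p_t)=\lambda_k(p_0)+O(t).
\end{equation}

\begin{proof}[Proof of the first assertion of Theorem~\ref{th:main}]
Let \(\mathcal U_k\) be the open set of points near which \(m_k\) is constant.
The steady parameters form \(\bigcap_k\mathcal U_k\). Given a nonempty open set
\(\mathcal O\subset\mathcal P\), choose \(p\in\mathcal O\) minimizing the
positive integer \(m_k\) on \(\mathcal O\). By continuity, the gaps separating
\(\lambda_k(p)\) from the adjacent distinct eigenvalues stay open near \(p\), so
\(m_k\le m_k(p)\) near \(p\). Minimality gives equality. Thus
\(p\in\mathcal U_k\), and \(\mathcal U_k\) is dense.
\end{proof}

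\subsection{The Green function}\label{sec:green}

Let \(\mathbf L=\Delta_g+q\), with \(g\) and \(q\) smooth and invariant. Let
\(P\) be the orthogonal projection of \(L^2(M,dv_g)\) onto
\(K:=\ker\mathbf L\). Let \(R\) be the inverse of \(\mathbf L\) on \(K^\perp\),
extended by zero on \(K\). It is bounded and self-adjoint, commutes with \(G\),
and satisfies
\[
R\mathbf L=\mathbf LR=\mathbf 1-P,\qquad PR=RP=0.
\]
We use the following classical facts, none of which involves \(G\).

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:green} The operator \(R\) has an integrable kernel \(R(x,y)\),
smooth off the diagonal. If \(n\ge2\), then
\(R(x,y)/\Gamma(\dist(x,y))\to1\) as \(x\to y\), where
\[
\Gamma(r)=-\tfrac1{2\pi}\log r\quad(n=2),\qquad
\Gamma(r)=\kappa_nr^{2-n},\ \ \kappa_n>0\quad(n\ge3)
\]
is the Euclidean fundamental solution. Indeed, \(R\) inverts \(\mathbf L\)
modulo a smoothing operator, so it has the singularity of Hadamard's
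parametrix~\cite[Section~17.4]{Hor85}.
\item\label{F:ucp} An element of \(K\) that vanishes to infinite order at a
point is zero~\cite{Aro57}. For \(n=1\) this is uniqueness for ordinary
differential equations.
\item\label{F:harm} A homogeneous harmonic polynomial on \(\mathbb R^n\) is
orthogonal in \(L^2(S^{n-1})\) to every polynomial of lower
degree~\cite[Chapter~5]{ABR01}.
\end{enumerate}

\section{Generic equivariant simplicity for Schr\"odinger operators}
\label{sec:schrod}

We keep the notation of Section~\ref{sec:green} and identify a function with
the operator of multiplication by it. All traces are traces of operators of
finite rank.

\subsection{The second variation}

The following lemma is proved in Section~\ref{sec:pole}.

\begin{lemma}\label{lem:pole}
Let \(u\in K\) and \(y\in M\). If the function \(x\mapsto u(x)R(x,y)\), defined
for \(x\ne y\), extends smoothly across \(y\), then \(u=0\).
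\end{lemma}

\begin{proposition}\label{pr:second}
Let \(B=PBP\) be a self-adjoint operator commuting with \(G\). If
\(\tr(BhRh)=0\) for all \(h\in C_G^\infty(M)\), then \(B=0\).
\end{proposition}

\begin{proof}
Choose an orthonormal basis \((u_i)\) of \(K\) with \(Bu_i=b_iu_i\). The
integral kernel of \(B\) is \(B(x,y)=\sum_ib_iu_i(x)u_i(y)\). Put
\(W(x,y):=B(x,y)R(x,y)\). The bilinear form
\[
\beta(f,h):=\tr(BfRh)=\sum_ib_i\langle fu_i,R(hu_i)\rangle
=\iint f(x)W(x,y)h(y)
\]
is symmetric. By polarization, it vanishes whenever \(f\) and \(h\) are both
invariant.

Since \(W(\gamma x,\gamma y)=W(x,y)\) for \(\gamma\in G\), the integrable
function
\[
S(x,y):=\sum_{\gamma\in G}W(\gamma x,y)
\]
is invariant in each variable separately. For arbitrary \(f,h\in C^\infty(M)\),
with \(G\)-averages \(\bar f,\bar h\), we therefore have
\[
\iint f(x)S(x,y)h(y)=\iint\bar f(x)S(x,y)\bar h(y)
=|G|\,\beta(\bar f,\bar h)=0.
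\]
Hence \(S=0\) almost everywhere. By continuity, \(S(x,y)=0\) whenever
\(x\notin Gy\).

Let \(y\) have trivial stabilizer. For \(x\ne y\) close to \(y\) we obtain
\[
B(x,y)R(x,y)=-\sum_{\gamma\ne1}W(\gamma x,y).
\]
The right-hand side is smooth near \(x=y\), because \(\gamma y\ne y\) in every
term. Since \(B(\cdot,y)\in K\), Lemma~\ref{lem:pole} gives \(B(\cdot,y)=0\).
Such points \(y\) are dense, as the fixed set of a nontrivial isometry of a
connected manifold is closed with empty interior. Thus \(B=0\).
\end{proof}

\subsection{Eigenspaces that do not split}

\begin{proposition}\label{pr:split}
Let \(K\ne0\). Suppose that for every \(h\in C_G^\infty(M)\) there are functions
\(V_t\in C_G^\infty(M)\) and constants \(c_t=O(t)\), defined for small \(t\),
such that
\[
\|V_t-th-c_t\|_{C^0}=O(t^2)\qquad\text{and}\qquad
\dim\ker(\mathbf L+V_t)=\dim K.
\]
Then \(K\) is an irreducible real representation of \(G\).
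\end{proposition}

\begin{proof}
Fix \(h\) and let \((\mathbf L+V_t)v=0\). Applying \(R\) and \(P\) to this
equation gives
\[
(\mathbf 1+RV_t)v=Pv,\qquad PV_tv=0.
\]
For small \(t\) the operator \(\mathbf 1+RV_t\) is invertible on \(L^2\), so
\(v=(\mathbf 1+RV_t)^{-1}Pv\). Hence \(P\colon\ker(\mathbf L+V_t)\to K\) is
injective, and it is onto because the dimensions agree. It follows that
\(PV_t(\mathbf 1+RV_t)^{-1}P=0\). Expanding the inverse, we get in operator norm
\begin{equation}\label{eq:expand}
PV_tP=PV_tRV_tP+O(t^3)=t^2PhRhP+O(t^3).
\end{equation}
The constants \(c_t\) drop out of the last expression because \(PR=RP=0\).

Suppose that \(K\) is reducible. Write it as an orthogonal sum of nonzero
invariant subspaces \(K_1,K_2\), with orthogonal projections \(P_1,P_2\), and put
\[
B:=\frac{P_1}{\dim K_1}-\frac{P_2}{\dim K_2}.
\]
Then \(B=PBP\) is nonzero, self-adjoint, equivariant and traceless.
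By~\eqref{eq:expand},
\begin{equation}\label{eq:trace}
\tr(BV_t)=t^2\tr(BhRh)+O(t^3).
\end{equation}
As \(\tr B=0\), the left-hand side is \(t\tr(Bh)+O(t^2)\), so \(\tr(Bh)=0\).
This holds for \emph{every} invariant function \(h\), and in particular for each
function \(V_t\). The left-hand side of~\eqref{eq:trace} is therefore exactly
zero. Hence \(\tr(BhRh)=0\) for every invariant \(h\), contradicting
Proposition~\ref{pr:second}.
\end{proof}

\begin{example}
The first variation alone would not suffice. Let \((\mathbb Z/3)^2\) act on the
flat torus \(\mathbb R^2/\mathbb Z^2\) by translations by thirds, and let
\(\mathbf L=\Delta-4\pi^2\). Then \(K\) is the sum of two invariant planes. An
invariant \(h\) has Fourier frequencies in \((3\mathbb Z)^2\), while the product
of two elements of \(K\) has frequencies in \([-2,2]^2\). Hence \(PhP\) is always
a multiple of \(P\).
\end{example}

\begin{proof}[Proof of Theorem~\ref{th:main} in case {\rm(a)}]
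Let \(f\) be steady, \(\lambda=\lambda_k(f)\), and
\(\mathbf L=\mathbf A_f-\lambda\). Given \(h\in C_G^\infty(M)\), put
\[
c_t:=\lambda-\lambda_k(f+th),\qquad V_t:=th+c_t.
\]
Then \(c_t=O(t)\) by~\eqref{eq:lip}. For small \(t\), steadiness gives
\(\dim\ker(\mathbf L+V_t)=m_k(f+th)=\dim K\). Proposition~\ref{pr:split} applies.
\end{proof}

\section{Generic equivariant simplicity for metric-dependent operators}
\label{sec:metric}

We now prove Theorem~\ref{th:main} in cases (b) and~(c). Let \(g\) be steady,
\(\lambda=\lambda_k(g)\), and \(\mathbf L=\mathbf A_g-\lambda\). We may assume
that \(\lambda\ne0\): the kernel is excluded in case~(b) and consists of the
constants in case~(c).

Fix \(h\in C_G^\infty(M)\). For \(f\in C_G^\infty(M)\), to be chosen below, put
\[
a:=\frac{n-2}2,\qquad g_t:=e^{2tf}g,\qquad
\lambda(t):=\lambda_k(g_t),\qquad c_t:=\lambda-\lambda(t).
\]
For small \(t\) we have \(g_t\in\mathcal P\), and \(c_t=O(t)\)
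by~\eqref{eq:lip}. In both cases we will find invariant functions \(V_t\) with
\begin{equation}\label{eq:conj}
e^{(a+2)tf}\circ(\mathbf A_{g_t}-\lambda(t))\circ e^{-atf}=\mathbf L+V_t.
\end{equation}
Steadiness then gives \(\dim\ker(\mathbf L+V_t)=m_k(g_t)=\dim K\) for small
\(t\). By Proposition~\ref{pr:split}, it remains to choose \(f\) so that
\(V_t=th+c_t+O(t^2)\) uniformly on \(M\).

\subsection{The conformal Laplacian}

Conformal covariance says that
\(\mathbf A_{g_t}=e^{-(a+2)tf}\circ\mathbf A_g\circ e^{atf}\).
Thus~\eqref{eq:conj} holds with
\[
V_t=\lambda-\lambda(t)e^{2tf}=-2\lambda tf+c_t+O(t^2).
\]
Taking \(f=-h/(2\lambda)\) settles case~(b).\qed

\subsection{The Laplace--Beltrami operator}\label{sec:lb}

The formula for a conformal change and the product rule give
\begin{align*}
e^{2tf}\Delta_{g_t}u&=\Delta_gu-2at\langle df,du\rangle_g,\\
e^{-atf}\Delta_g(e^{atf}u)&=\Delta_gu-2at\langle df,du\rangle_g
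+(at\Delta_gf-a^2t^2|df|_g^2)u.
\end{align*}
Comparing the two lines, we see that~\eqref{eq:conj} holds with
\begin{align*}
V_t&=\lambda-\lambda(t)e^{2tf}-at\Delta_gf+a^2t^2|df|_g^2\\
&=-t(a\Delta_g+2\lambda)f+c_t+O(t^2).
\end{align*}
Since \(a\ge0\) and \(\lambda>0\), the equation \((a\Delta_g+2\lambda)f=-h\) has
a unique smooth solution, which is invariant by uniqueness. This choice of \(f\)
settles case~(c).\qed

\section{The pole of the Green function}\label{sec:pole}

\begin{proof}[Proof of Lemma~\ref{lem:pole}]
Suppose that \(u\ne0\), and let \(F\) be the smooth extension of
\(uR(\cdot,y)\). We work in normal coordinates centred at \(y\).
By~\ref{F:ucp}, the Taylor series of \(u\) at \(0\) has a lowest nonzero
homogeneous term \(H\), of some degree \(\ell\). The polynomial \(H\) is
harmonic. This is clear for \(\ell\le1\), and for \(\ell\ge2\) the term of degree
\(\ell-2\) in \(\mathbf Lu=0\) is \(-\sum_i\partial_i^2H\).

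Let \(n\ge2\). By~\ref{F:green}, for every unit vector \(\theta\),
\begin{equation}\label{eq:H}
F(r\theta)=r^\ell\,\Gamma(r)\,(H(\theta)+o(1))\qquad\text{as }r\to0^+.
\end{equation}
In particular, \(F\) does not vanish to infinite order at \(0\). Let \(Q\) be its
lowest nonzero Taylor term, of degree \(j\), so that
\begin{equation}\label{eq:Q}
F(r\theta)=r^j(Q(\theta)+o(1)).
\end{equation}
Choosing \(\theta\) with \(H(\theta)Q(\theta)\ne0\), we see that
\(r^{\ell-j}\Gamma(r)\) has a finite nonzero limit. For \(n=2\) the logarithm
makes this impossible. For \(n\ge3\) it forces \(j=\ell+2-n<\ell\), and
then~\eqref{eq:H} and~\eqref{eq:Q} give \(Q=\kappa_nH\) on the unit sphere.
By~\ref{F:harm},
\[
0=\int_{S^{n-1}}HQ=\kappa_n\int_{S^{n-1}}H^2>0,
\]
a contradiction.

Finally, let \(n=1\), which occurs only in case~(a). The function
\(w=R(\cdot,y)\) satisfies \(-w''+qw=\delta_0+\psi\) with \(\psi\) smooth. On the
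two sides of \(0\) it agrees with solutions \(w_\pm\) of \(-w''+qw=\psi\), which
extend smoothly across \(0\). The term \(\delta_0\) gives
\(w_+-w_-=-x+O(x^2)\). Both \(uw_+\) and \(uw_-\) have the same Taylor series as
\(F\), yet their difference has leading term \(-xH\ne0\). This is again a
contradiction.
\end{proof}

This completes the proof of Theorem~\ref{th:main}, and hence of
Theorems~\ref{th:lap} and~\ref{th:pot}.

\end{document}
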